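# The Energy Cost of Taking Turns: Interactive Communication over the Gaussian Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

In a conversation, every message depends on the one before it, so the messages cannot be pooled into one long codeword. The resulting loss has been quantified for channels that are almost noiseless. For a fixed noisy channel, it has been asked whether there is any loss relative to Shannon's limit.

In this work, we answer this question for the Gaussian channel with unlimited bandwidth, where the cost is the total energy spent by both parties. We show that simulating a conversation of $m$-bit messages takes energy $N_0(m\ln 2+\Delta(m))$ per message, where $\Delta(m)=\Theta(\log(m+1))$ uniformly over $m\ge1$. In particular, the limit of $-1.59$ dB per bit is unattainable for every $m$. For large $m$, the overhead $\Delta(m)$ lies between $(\frac12-o(1))\ln m$ and $(\frac32+o(1))\ln m$. The lower bound is a cost of synchronization: an efficient speaker must learn when the listener has heard enough, and this time is set by noise that she does not observe.

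## 1 Introduction

Reliable one-way communication over a Gaussian channel takes energy $N_0\ln 2$ per bit, or $-1.59$ dB. This limit is approached by coding many bits together, which presupposes that the bits are available in advance.

In interactive communication they are not. Alice cannot form her next message until she has received Bob's, and one misunderstanding spoils everything that follows. Schulman [1] showed that noise nevertheless costs only a constant factor. Kol and Raz [2] showed that this factor is worse than Shannon's for very clean binary channels. Finding a nontrivial upper bound on the interactive capacity of a fixed channel, away from the clean limit, is posed as an open question in [3, Section X]; see also [4, 5].

We address this question for the wideband Gaussian channel. Alice and Bob wish to simulate an arbitrary protocol in which they alternately send $m$-bit messages. They may use any number of channel slots and any form of acknowledgment, but all transmissions are noisy and all energy is counted. Write the minimum energy per message as $N_0(m\ln2+\Delta(m))$. We prove that $\Delta(m)$ is bounded away from zero for all $m$, and that

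$$
\tfrac12\ln m-2\ln\ln m-O(1)\;\le\;\Delta(m)\;\le\;\tfrac32\ln m+O\big(\sqrt{\ln m\,\ln\ln m}\big). \tag{1}
$$

This determines the order of the overhead for all $m$. It does not determine the coefficient of $\ln m$.

The key idea comes from the work of Shomorony, Etkin, Parvaresh and Avestimehr [6] on relays that do not know when a message will arrive. They observe that the signals of a useful relay can be turned into a short list containing the arrival time. A relay is therefore either synchronized or useless, and a converse can charge for the synchronization.

Our problem has no external asynchronism, but the noise creates some. The energy needed before a particular message becomes decodable fluctuates by about $\sqrt m$. If Alice stops too early, Bob's reply is wasted. If she continues too long, her own energy is wasted. We show that in an efficient code almost every turn ends at almost exactly the right moment. We then use Bob's signal to build a short list of times that brackets Alice's turns. With this list, Alice's observations determine one component of the noise per turn, to a relative precision of about $1/\sqrt m$. Conveying this information costs $\frac12\ln m$.

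Section 2 reviews earlier work and Section 3 defines the model. Section 4 collects basic tools and gives the upper bound in (1). Section 5 states the synchronization theorem and derives the lower bound from it. Section 6 discusses consequences, Section 7 proves the synchronization theorem, and Section 8 concludes.

## 2 Related Work

In [2], it is shown that the interactive capacity of the binary symmetric channel with crossover probability $\epsilon\to0$ is at most $1-\Omega(\sqrt{h(\epsilon)})$, where $h$ is the binary entropy function. The hard instance is pointer jumping on a tree, which we also use. In [7], rate $1-O(\sqrt\epsilon)$ is achieved for alternating protocols, and in [8] the rate is improved for protocols with long messages. All three results concern small $\epsilon$.

For fixed channels, [3] shows that a $0.0302$ fraction of the Shannon capacity is achievable on every binary memoryless symmetric channel, and [5] gives further lower bounds. In [4], the Shannon capacity itself is achieved for families of finite-state protocols. In [9], an energy model with noiseless feedback is introduced and related to external information complexity. We are not aware of an earlier converse that separates the interactive energy-per-bit from $N_0\ln2$.

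The closest results on energy are those of Polyanskiy, Poor and Verdú [10]. Without feedback, sending $m$ bits with error probability $p$ takes energy $N_0(m\ln2+\sqrt{2m\ln2}\,Q^{-1}(p)+O(\ln m))$, where $Q$ is the Gaussian tail function. With free noiseless feedback, a single bit can be sent with zero error at $-1.59$ dB. They also show that a noiseless stop signal recovers most of the gain from feedback. Our model lies between these cases, since feedback is available but is noisy and must be paid for. Related uses of noisy feedback appear in [11, 12].

The asynchronous model of [6] is due to Chandar, Tchamkerten and Tse [13], who showed that an unknown arrival time costs as much as its entropy. Our coding scheme combines the pulses of [6], the stop signals of [10], the rarely used strong signals of [12], and the rewinding of [1].

## 3 Problem Setup

Time consists of slots $t=1,\dots,n$, each assigned in advance to Alice or to Bob. The owner of slot $t$ sends $X_t\in\mathbb R$ and the other party receives

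$$Y_t=X_t+Z_t,$$

where the $Z_t$ are independent standard Gaussian variables. The sender does not observe $Y_t$. Since $n$ is unrestricted and silence is free, fixing the assignment in advance is no restriction. The energy, in units of $N_0$, is $\mathcal E=\frac12\sum_t X_t^2$. Logarithms are natural, and we write $\ell=m\ln2$.

Let $\Sigma=\{0,1\}^m$. A *node* is a string over $\Sigma$ of length at most $R$. A *protocol with $R$ turns* assigns a label $\lambda(u)\in\Sigma$ to each node $u$ of length less than $R$. Alice owns the nodes of even length and knows their labels, denoted by $\alpha$. Bob owns the others and knows their labels, denoted by $\beta$. The transcript $\pi=\pi_R$ is defined by

$$\pi_0=\text{the empty string},\qquad \pi_{j+1}=\pi_j\,\lambda(\pi_j).$$

Turn $j$, for $0\le j<R$, belongs to the owner of $\pi_j$.

In a *code*, $X_t$ is a function of the sender's labels, private or shared randomness, and the outputs that the sender has received so far. At the end, each party outputs an estimate of $\pi$. An error occurs if either estimate is wrong.

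**Definition 1.** An energy-per-turn $E$ is achievable if there is a sequence of codes with $R\to\infty$ such that

1. $\max_\lambda\Pr(\text{error})\to0$;
2. $\limsup\,\max_\lambda \mathbb E[\mathcal E]/R\le E$.

The infimum of the achievable values is denoted by $\ell+\Delta(m)$.

The minimum energy-per-bit is thus $N_0(\ln2+\Delta(m)/m)$.

## 4 Preliminary Results

We first set up the accounting used in the converse. We then describe a coding scheme.

### 4.1 Likelihood processes and the energy budget

Call $(L_t)$ a *likelihood process* if $L_0=0$ and, with respect to some filtration, each increment is either zero or $\ln(p_t(Y_t)/q_t(Y_t))$. Here $p_t$ is the conditional density of $Y_t$ given the past. The density $q_t$, and the choice between the two cases, are determined by the past. All such processes below are integrable, because the expected energy and the number of nodes are finite.

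For $K>0$, the *$K$-marks* of $L$ are the successive times at which it has moved by at least $K$, in either direction, since the previous mark (or since time $0$). Put $\psi(x)=x-1+e^{-x}$. This function is nonnegative, and for $|x|\ge K$ we have $\psi(x)\ge\psi(K)\ge K^2/(2+K)$.

**Lemma 1.** *Let $L$ be a likelihood process and $\tau\le n$ a stopping time.*

*(a) $\Pr(|L_\tau|\ge K)\le \mathbb E L_\tau/\psi(K)$.*

*(b) The expected number of $K$-marks up to time $\tau$ is at most $\mathbb E L_\tau/\psi(K)$.*

*(c) If $(s,s']$ contains no $K$-mark, then any two values of $L$ on $[s,s']$ differ by less than $2K$.*

*Proof.* The process $e^{-L_t}$ is a supermartingale. So for stopping times $\tau_1\le\tau_2\le n$,

$$\mathbb E[L_{\tau_2}-L_{\tau_1}]\ge\mathbb E\,\psi(L_{\tau_2}-L_{\tau_1}).$$

Taking $\tau_1=0$ gives (a). Summing over consecutive marks, truncated at $\tau$, gives (b). In (c), all the values are within less than $K$ of the value at the most recent mark. ∎

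We will also use the Donsker–Varadhan inequality: if $\mathbb E_Q e^{G}\le1$, then $\mathbb E_P G\le D(P\|Q)$.

For the converse, fix $m$ and $d>\Delta(m)$, and let the labels be independent and uniform. Take codes achieving an energy-per-turn below $\ell+d$, with error probability $\delta'\to0$. With probability at least $1-\sqrt{\delta'}$, their randomness takes a value for which the average error probability is at most $\sqrt{\delta'}$. For one such value, the expected energy is at most $(1-\sqrt{\delta'})^{-1}$ times its overall mean. Fixing this value gives deterministic codes with error probability $\delta\to0$ and

$$\mathbb E[\mathcal E]\le R(\ell+d).$$

We call this a *$d$-efficient sequence*. Terms $o(R)$ refer to $R\to\infty$ with all other parameters fixed.

The density of $Y^t=(Y_1,\dots,Y_t)$ given $\lambda$ is a product of a factor involving $\alpha$ and a factor involving $\beta$. This gives the usual rectangle property, which also holds with the parties exchanged:

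> **(P)** Given $Y^t$, the inputs $\alpha$ and $\beta$ are independent. The posterior of $\alpha$ changes only in Alice's slots. If $t$ is such a slot, then $\beta$ is independent of $(\alpha,Y_t)$ given $Y^{t-1}$.

Let $\varphi$ be the standard Gaussian density. Let $Y_B$ be the sequence of outputs in Bob's slots, that is, everything Alice hears. Define

$$
J^B_t=\sum_{s}\ln\frac{\varphi(Y_s-X_s)}{\varphi(Y_s)},\qquad
\bar J^B_t=\sum_{s}\ln\frac{p(Y_s\mid\lambda,Y_B^{s-1})}{\varphi(Y_s)},\qquad
F^B=J^B-\bar J^B,
$$

where the sums run over Bob's slots $s\le t$. Define $J^A,\bar J^A,F^A$ in the same way. All six are likelihood processes. For $\bar J^B$ the filtration is generated by $\lambda$ and $Y_B$, and for $J^B$ and $F^B$ it is generated by $\lambda$ and all outputs. Note that $\mathbb E J_n^A+\mathbb E J_n^B=\mathbb E[\mathcal E]$.

Let $Z_A$ be the noise in Alice's slots, and let $P$ be the law of $(\lambda,Y_B,Z_A)$. Let $Q_A$ be the law in which $(\lambda,Y_B)$ is unchanged and $Z_A$ is independent of it. Given $\lambda$, the density of $(Y_B,Z_A)$ is the product of $\varphi(Z_s)$ over Alice's slots and $\varphi(Y_s-X_s)$ over Bob's slots. Hence

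$$D(P\|Q_A)=\mathbb E F^B_n. \tag{2}$$

So $\mathbb E F_n^B$ measures how much Alice learns about the noise that corrupted her own transmissions.

**Lemma 2.** *For a $d$-efficient sequence:*

*(a) $H(\pi\mid Y^n)=o(R)$, and the posterior probability of the true $\pi$ given $Y^n$ tends to $1$ in probability.*

*(b) $I(\lambda;Y^n\mid\pi)\le Rd+o(R)$.*

*(c) $\mathbb E F^A_n+\mathbb E F^B_n\le Rd+o(R)$.*

*Proof.* (a) Let $\hat\pi$ be the most likely value of Alice's estimate given $Y^n$. By (P), the two estimates are independent given $Y^n$. The probability that they agree is therefore at most the probability that Alice's equals $\hat\pi$. Thus $\Pr(\hat\pi\ne\pi)\le2\delta$, and Fano's inequality gives the first claim. The expected posterior probability of the true transcript is $\mathbb E\sum_z\Pr(\pi=z\mid Y^n)^2\ge(1-2\delta)^2$, which gives the second.

(b) We have $I(\lambda;Y^n)\le\mathbb E J^A_n+\mathbb E J^B_n\le R(\ell+d)$. By (a), $I(\pi;Y^n)=R\ell-o(R)$.

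(c) Alice estimates $\pi$ from $(\alpha,Y_B)$, so Fano's inequality gives

$$\mathbb E\bar J^B_n\ge I(\beta;Y_B\mid\alpha)\ge H(\pi\mid\alpha)-o(R)=R\ell/2-o(R).$$

The same holds for $\bar J^A$. Subtract both bounds from $\mathbb E[\mathcal E]$. ∎

Part (b) already gives Shannon's bound, $\Delta(m)\ge0$.

### 4.2 A scheme with stop pulses

In our scheme, the speaker supplies energy in small increments. The listener sends a pulse when he has heard enough. The following lemma, proved in Appendix I, gives the cost of one turn.

**Lemma 3.** *For large $m$, any $m$-bit message can be delivered with error probability at most $1/(\ell\ln\ell)$, at a total expected energy for the two parties of at most*

$$\ell+\tfrac32\ln\ell+O\big(\sqrt{\ln\ell\,\ln\ln\ell}\big).$$

A long conversation still contains errors. The next lemma, proved in Appendix II, removes them.

**Lemma 4.** *Suppose that any $m$-bit message can be delivered with total expected energy at most $a$ and error probability at most $p$. Then*

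$$\ell+\Delta(m)\le a+O\big(1+p(\ell+2)\ln(\ell+2)\big),$$

*where the implied constant is absolute.*

For large $m$ we combine the two lemmas. For the remaining values of $m$, we apply Lemma 4 to any one-way code.

**Theorem 1.** *The overhead $\Delta(m)$ is finite for every $m$, and*

$$\Delta(m)\le\tfrac32\ln m+O\big(\sqrt{\ln m\,\ln\ln m}\big).$$

## 5 Main Results

Our first main result says that any efficient code, however it is organized, proceeds in well-defined turns. Its proof is deferred to Section 7. The second main result is the lower bound, which we derive from it here.

**Definition 2.** Let $0=\sigma_0\le\sigma_1\le\dots\le\sigma_R=n$ be random times, and let $K>0$. A turn $j$ of Alice is *synchronized* if

1. from time $\sigma_j$ to time $\sigma_{j+1}$, the increment of $J^A$ is within $6K$ of $\ell$, and that of $\bar J^A$ is within $8K$ of $\ell$;
2. any two values of $J^B$ on $[\sigma_j,\sigma_{j+1}]$ differ by at most $5K$.

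For a turn of Bob, exchange $A$ and $B$.

In a synchronized turn, the speaker delivers almost exactly $\ell$ nats of evidence, and the listener delivers almost none.

**Theorem 2.** *Consider a $d$-efficient sequence. Let $0<\theta\le\frac14$ and $K>0$, and put*

$$\eta=\frac{32\,d}{\theta\,\psi(K)}+\frac{8\theta}{K}.$$

*Then the times $\sigma_j$ can be chosen so that the expected number of turns that are not synchronized is at most $\eta R+o(R)$.*

**Theorem 3.** *There is a constant $c_0>0$ such that $\Delta(m)\ge c_0$ for all $m\ge1$. Moreover, as $m\to\infty$,*

$$\Delta(m)\ge\tfrac12\ln m-2\ln\ln m-O(1).$$

*Proof.* Consider a $d$-efficient sequence with $d\le\ell$. Choose $K\le\ell/32$ such that

$$\rho=32K/\sqrt\ell<1,$$

and apply Theorem 2.

*A short list of times.* Let $\Lambda_B$ be the set of $(\ell/4)$-marks of $\bar J^B$, and define $\Lambda_A$ likewise. The list $\Lambda_B$ is a function of $(\lambda,Y_B)$. Since $\ell\ge\ln2$, we have $\psi(\ell/4)\ge\ell/51$. Lemma 1(b) and $\mathbb E\bar J_n\le\mathbb E J_n$ then give

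$$\mathbb E|\Lambda_A|+\mathbb E|\Lambda_B|\le 51R(\ell+d)/\ell\le102R. \tag{3}$$

During a synchronized turn $j$ of Bob, $\bar J^B$ increases by at least $\ell-8K>\ell/2$. By Lemma 1(c), the interval $(\sigma_j,\sigma_{j+1}]$ contains an element of $\Lambda_B$. Fix one and call it $c_j$.

*The list brackets Alice's turns.* Call an interval $(c,c']$ with endpoints in $\Lambda_B$ a *hit* if

$$|J^A_{c'}-J^A_c-\ell|\le16K.$$

Let $G_A$ be the largest number of pairwise disjoint hits, and define $G_B$ symmetrically.

Suppose that turn $j$ is Alice's and that turns $j-1,j,j+1$ are all synchronized. Then $(c_{j-1},c_{j+1}]$ is a hit, since the three turns contribute deviations of at most $5K$, $6K$ and $5K$. These intervals are disjoint for different $j$. Each turn that is not synchronized excludes at most three values of $j$, so

$$\mathbb E G_A+\mathbb E G_B\ge(1-3\eta)R-o(R). \tag{4}$$

*Hits are unlikely if Alice does not know the noise.* Work under $Q_A$ and condition on $(\lambda,Y_B)$. This fixes both $\Lambda_B$ and Alice's signal; it is here that we use the absence of free feedback. On an interval in which she spends energy $a$, the increment of $J^A$ is

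$$a+\sum_s X_sZ_s\sim\mathcal N(a,2a).$$

Increments on disjoint intervals are independent.

We claim that the density of $\mathcal N(a,2a)$ at any $x\ge\ell/2$ is at most $1/\sqrt\ell$. If $a\ge x/4$, it is at most $(\pi x)^{-1/2}$, with $\pi$ here the numerical constant. If $0<a<x/4$, it is at most $(4\pi a)^{-1/2}e^{-x^2/(8a)}\le0.35/x$. Both bounds are below $1/\sqrt\ell$, because $\ell\ge\ln2$. If $a=0$, the interval cannot be a hit.

Since $16K\le\ell/2$, any fixed family of $k$ disjoint intervals consists entirely of hits with probability at most $\rho^k$. There are at most $3^{|\Lambda_B|}$ families of disjoint intervals with endpoints in $\Lambda_B$, because each gap between consecutive elements is unused, begins an interval, or continues one. Summing over the families gives

$$\mathbb E_{Q_A}\big[\rho^{-G_A}\,3^{-|\Lambda_B|}\big]\le1.$$

By the Donsker–Varadhan inequality and (2),

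$$\mathbb E G_A\cdot\ln(1/\rho)\le\mathbb E F^B_n+\mathbb E|\Lambda_B|\ln3.$$

Add the symmetric inequality, use (3), (4) and Lemma 2(c), divide by $R$, and let $R\to\infty$. We obtain

$$d+113\;\ge\;(1-3\eta)\,\ln\frac{\sqrt\ell}{32K}. \tag{5}$$

*Choice of parameters.* For the first claim, take $K=e^{-240}$, $\theta=K/100$ and $c_0=\theta\psi(K)/400$. If $\Delta(m)<c_0$, we may use $d=c_0$, which gives $\eta=0.16$. The right side of (5) then exceeds $0.52\cdot236>122$, while the left side is below $114$. This is a contradiction.

For the second claim, we may assume that $\Delta(m)<\ln\ell$. Take $\Delta(m)<d\le\ln\ell$, $\theta=\frac14$ and $K=(\ln\ell)^2$. For large $m$, the conditions on $K$ hold and $\eta=O(1/\ln\ell)$. So (5) gives $d\ge\frac12\ln\ell-2\ln\ln\ell-O(1)$. Finally, let $d\downarrow\Delta(m)$. ∎

## 6 Implications of the Main Results

Theorems 1 and 3 together determine the order of the overhead.

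**Corollary 1.** *Uniformly over $m\ge1$, the minimum energy-per-bit of interactive communication with $m$-bit messages is*

$$N_0\ln2\cdot\left(1+\Theta\!\left(\frac{\log(m+1)}{m}\right)\right).$$

For large $m$, the overhead of the stop-pulse scheme is within a factor $3+o(1)$ of the best possible.

It is useful to compare this with the two extremes in [10]. Sending each message by a one-way code of fixed energy and small error probability costs an overhead of order at least $\sqrt m$. With free noiseless feedback, the one-bit scheme of [10] can be applied to each bit in turn, and the overhead vanishes. Noisy feedback that is paid for leaves an overhead of order exactly $\log m$.

We also obtain fixed channels whose interactive capacity is below their Shannon capacity, as asked for in [3].

**Corollary 2.** *There are constants $c,S_0>0$ with the following property. Consider the Gaussian channel with signal-to-noise ratio $0<S\le S_0$ per slot, under either an average power constraint or antipodal signaling. Protocols that alternate single bits cannot be simulated at a rate above $1-c$ times the Shannon capacity.*

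*Proof.* A code of rate $r$ bits per slot spends energy at most $S/(2r)$ per turn. By Theorem 3, $r\le S/(2(\ln2+c_0))$. In both cases, the Shannon capacity is $(1-o(1))S/(2\ln2)$ as $S\to0$. ∎

## 7 Proof of Theorem 2

We follow the beliefs of an observer who sees all the channel outputs. First we show that little is said about a label before its node is known to lie on the transcript. We then let $\sigma_j$ be the time by which $\pi_j$ has become known. Finally, we compare the increments of $J^A$ and $J^B$ with the changes in the observer's posterior.

For a node $u$, let $A_u$ be the event that every proper prefix of $u$ owned by Alice is labeled with the next symbol of $u$. Define $B_u$ in the same way for Bob. Then $u$ is a prefix of $\pi$ exactly when both events occur. Put

$$a_t(u)=\Pr(A_u\mid Y^t),\qquad b_t(u)=\Pr(B_u\mid Y^t).$$

By (P), the posterior probability that $u$ is a prefix of $\pi$ is $a_t(u)b_t(u)$.

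For a node $u$ of length less than $R$ owned by Alice, define

$$q_t(u,c)=\Pr(\lambda(u)=c\mid Y^t,A_u),\qquad g_t(u)=\ln\big(2^m q_t(u,\lambda(u))\big).$$

Let $T(u)$ be the first time $t\ge0$ at which $b_t(u)\ge1-\theta$, or $n$ if there is no such time. For Bob's nodes, exchange the roles of the parties.

By (P) and Bayes' rule, conditionally on $u$ being a prefix of $\pi$, the process $g(u)$ is a likelihood process for the filtration generated by $\lambda(u)$ and the outputs. It never exceeds $\ell$. Write $T_j=T(\pi_j)$ and $T_{-1}=0$.

**Lemma 5.** $\displaystyle\sum_{j<R}\mathbb E\,g_{T_j}(\pi_j)\le\frac{Rd}{\theta}+o(R).$

*Proof.* Let $u$ be owned by Alice. The process $g(u)$ changes only in her slots. For such a slot $t$, put

$$\iota_t=\mathbb E\big[(g_t(u)-g_{t-1}(u))\mathbf 1_{A_u}\mid Y^{t-1}\big].$$

This is $a_{t-1}(u)$ times a conditional mutual information, so $\iota_t\ge0$. By (P), inserting the indicator of $B_u$ multiplies this expectation by $b_{t-1}(u)$. Inserting the indicator of its complement multiplies it by $1-b_{t-1}(u)$. The event $\{t\le T(u)\}$ is determined by $Y^{t-1}$ and implies $1-b_{t-1}(u)>\theta$. Summing over $t$ gives

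$$\mathbb E\big[g_{T(u)}(u);\,A_u\cap B_u\big]\le\frac1\theta\,\mathbb E\big[g_{T(u)}(u);\,A_u\setminus B_u\big]. \tag{6}$$

Call an Alice node *active* if $A_u\setminus B_u$ occurs, and a Bob node active if $B_u\setminus A_u$ occurs. Active nodes are not prefixes of $\pi$. Put

$$G=\sum_{u\text{ active}}g_{T(u)}(u).$$

Summing (6) and its counterpart for Bob over all nodes shows that the sum in the lemma is at most $\mathbb E G/\theta$.

Now keep $(\pi,Y^n)$ and redraw the labels off the transcript independently and uniformly. The relative entropy of the true law with respect to this new law is $I(\lambda;Y^n\mid\pi)$. Whether $u$ is active depends only on the labels of its proper prefixes. Each $q_{T(u)}(u,\cdot)$ is a probability distribution determined by $Y^n$. Averaging over the redrawn labels, starting with the longest nodes, therefore shows that $e^G$ has mean $1$ under the new law. The Donsker–Varadhan inequality and Lemma 2(b) give $\mathbb E G\le Rd+o(R)$. ∎

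### The times $\sigma_j$

Put $\sigma_j=\max(T_{j-1},T_j)$ for $j<R$, and $\sigma_R=n$. The probabilities $a_t$ and $b_t$ do not increase along a path, so $T_{j+1}\ge T_{j-1}$. Hence the $\sigma_j$ are nondecreasing. Given $\pi_j$, the time $\sigma_j$ is a stopping time for the outputs.

We claim that

$$\sum_{j<R}\mathbb E\,g_{\sigma_j}(\pi_j)\le\frac{15Rd}{\theta}+o(R). \tag{7}$$

We have $\sigma_j=T_j$ unless $T_j<T_{j-1}$. This event is determined by $\pi_j$ and $Y^{T_j}$. Given these, the mean of $g_{T_j}(\pi_j)$ is a relative entropy, and so is nonnegative. Since $g\le\ell$,

$$\mathbb E\,g_{\sigma_j}(\pi_j)\le\mathbb E\,g_{T_j}(\pi_j)+\ell\,\Pr(T_j<T_{j-1}).$$

If $T_j<T_{j-1}$, then at time $T_j$ the true label of $\pi_{j-1}$ has probability at least $1-\theta$ under $q$. Thus

$$g_{T_j}(\pi_{j-1})\ge\ell+\ln(1-\theta)\ge\ell/2,$$

and $g(\pi_{j-1})$ has an $(\ell/2)$-mark before time $T_{j-1}$. Since $\psi(\ell/2)\ge\ell/14$, Lemma 1(b) gives

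$$\ell\,\Pr(T_j<T_{j-1})\le14\,\mathbb E\,g_{T_{j-1}}(\pi_{j-1}).$$

Now (7) follows from Lemma 5.

### Decomposing the evidence

Define two more processes, which change only in Alice's slots. In such a slot $t\in(\sigma_j,\sigma_{j+1}]$, put $u=\pi_{j+1}$, and let the increments of $D^A$ and $S^A$ be, respectively,

$$\ln\frac{p(Y_t\mid Y^{t-1})}{\varphi(Y_t)}\qquad\text{and}\qquad\ln\frac{\varphi(Y_t-X_t)}{p(Y_t\mid Y^{t-1},A_u)}.$$

Define $D^B$ and $S^B$ symmetrically. The process $D^A$ is a likelihood process for the filtration of the outputs. The process $S^A$ is one for the filtration that also contains $\lambda$, since $j$ and $u$ are determined by $(\lambda,Y^{t-1})$.

By Bayes' rule,

$$J^A_t-D^A_t-S^A_t-\ln a_t(\pi_{j+1})\quad\text{is constant for }t\in[\sigma_j,\sigma_{j+1}]. \tag{8}$$

Also,

$$
\ln a_t(\pi_{j+1})=
\begin{cases}
\ln a_t(\pi_j)-\ell+g_t(\pi_j)&\text{if turn $j$ is Alice's,}\\
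\ln a_t(\pi_j)&\text{if turn $j$ is Bob's.}
\end{cases} \tag{9}
$$

Sum the increments in (8) over $j$, using (9) at $t=\sigma_j$. The terms $\ln a_{\sigma_j}(\pi_j)$ telescope. Adding the same identity for Bob gives

$$J^A_n+J^B_n=D^A_n+S^A_n+D^B_n+S^B_n+\ln\big(a_n(\pi)b_n(\pi)\big)+R\ell-\sum_{j<R}g_{\sigma_j}(\pi_j).$$

The logarithm has mean $-H(\pi\mid Y^n)$. Taking expectations and using Lemma 2(a) and (7), we get

$$\mathbb E\big[D^A_n+S^A_n+D^B_n+S^B_n\big]\le\frac{16Rd}{\theta}+o(R). \tag{10}$$

### Counting the exceptional turns

Call a turn $j<R-1$ *regular* if the following conditions hold:

1. None of $D^A,D^B,S^A,S^B,F^A,F^B$ has a $K$-mark in $(\sigma_j,\sigma_{j+1}]$.
2. $|g_{\sigma_j}(\pi_j)|<K$.
3. For $i=j$ and $i=j+1$, both $a_t(\pi_i)$ and $b_t(\pi_i)$ are at least $e^{-K}$ for all $t\ge\sigma_i$.

A regular turn is synchronized. To see this, suppose it is Alice's. By (8) and (9), the increment of $J^A$ over the turn differs from $\ell$ by the sum of the following terms:

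- the increments of $D^A$ and $S^A$, each at most $2K$ in size by Lemma 1(c);
- the term $-g_{\sigma_j}(\pi_j)$, at most $K$ in size;
- the term $\ln a_{\sigma_{j+1}}(\pi_{j+1})-\ln a_{\sigma_j}(\pi_j)$, at most $K$ in size.

The total is at most $6K$. Passing to $\bar J^A=J^A-F^A$ adds at most $2K$. For Bob, we have $b_t(\pi_{j+1})=b_t(\pi_j)\in[e^{-K},1]$ throughout the turn. His version of (8) then shows that $J^B$ varies by at most $2K+2K+K=5K$.

It remains to count the turns that are not regular. By Lemma 1(b), Lemma 2(c) and (10), condition 1 fails for at most $17Rd/(\theta\psi(K))+o(R)$ turns in expectation. By Lemma 1(a) and (7), condition 2 fails for at most $15Rd/(\theta\psi(K))+o(R)$ turns.

For condition 3, Lemma 2(a) shows that $a_n(\pi)b_n(\pi)\ge1-\theta$ with probability $1-o(1)$. In that case, for every $i<R$, one of $a_t(\pi_i)$ and $b_t(\pi_i)$ reaches $1-\theta$ at time $T_i$, and the other does so at time $T_{i-1}$. Both times are at most $\sigma_i$.

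Condition on $\pi_i=u$. By (P), the odds $(1-a_t(u))/a_t(u)$ form a nonnegative supermartingale. When $a_t(u)$ first reaches $1-\theta$, these odds are at most $2\theta$. By the maximal inequality, they later exceed $e^K-1$ with probability at most $2\theta/K$. The same holds for $b_t(u)$. So condition 3 fails for a given turn with probability at most $8\theta/K+o(1)$, uniformly in $j$.

Adding the three counts gives $\eta R+o(R)$. ∎

## 8 Concluding Remarks

We have shown that interactive communication over the Gaussian channel cannot reach the Shannon limit, and that each $m$-bit turn costs an additional energy of order $\log(m+1)$. The converse charges for one thing: the speaker must find out when to stop.

Two quantitative questions remain. First, the coefficient of $\ln m$ is only known to lie between $\frac12$ and $\frac32$. Our scheme spends the additional $\ln m$ on lowering the error probability of a turn to about $1/m$, so that few replies are wasted. We have not proved that this is necessary. Second, our constant $c_0$ is extremely small. It establishes a strict gap for $m=1$, but gives no useful numerical estimate of that gap.

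# Appendices

We use the bound $\Pr(Z>x)\le e^{-x^2/2}$ for a standard Gaussian $Z$ and $x\ge0$. We also use *pulse-position coding*, in which a pulse of energy $a$ is placed in one of $2^b$ slots and the receiver selects the largest output. Its error probability is at most $2^be^{-a/2}$. So $b$ bits can be sent with error probability $p$ at energy $2(b\ln2+\ln(1/p))$. Hash functions are drawn from the shared randomness, afresh for each use.

## I Proof of Lemma 3

Let $w$ be the message, and put

$$L=\ln\ell,\qquad V=\lceil4\sqrt{\ell L}\,\rceil,\qquad H=\ell+\ln V,\qquad \xi=\sqrt{2\ln(3V^2)},\qquad k=\lceil4L\rceil.$$

*The scheme.* There are rounds $i=0,\dots,2V$. Each has $2^m$ forward slots followed by $2^m$ reverse slots, both indexed by messages. Put $a_0=\ell-V$ and $a_i=1$ for $i\ge1$.

In round $i$, the speaker sends amplitude $\sqrt{2a_i}$ in forward slot $w$, unless she has stopped. She stops after the first round in which the output of reverse slot $w$ is at least $\xi$.

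For every message $v$, the listener computes

$$M_i(v)=\sum_{s\le i}\big(\sqrt{2a_s}\,Y_{s,v}-a_s\big),$$

where $Y_{s,v}$ is the output of forward slot $v$ in round $s$. We say that $v$ *crosses* in the first round $i$ with $M_i(v)\ge H$. The listener then sends amplitude $\xi+\sqrt{2\ln L}$ in reverse slot $v$ of that round. If round $i+k$ exists and $M_{i+k}(v)\ge M_i(v)$, he concludes that this pulse was missed. In that case he sends amplitude $\xi+\sqrt{2L}$ in reverse slot $v$ of round $i+k$.

If exactly one message has crossed by the end, the listener outputs it. Otherwise he requests help by sending amplitude $4\sqrt L$ in a final slot, which the speaker tests against the threshold $2\sqrt L$. On detecting a request, she sends a hash of $w$ with $\lceil(2V+2L)/\ln2\rceil$ bits. She uses pulse-position coding with error probability $\ell^{-2}$, at energy $O(V)$. The listener outputs a message $v$ that has this hash and satisfies $M_0(v)\ge\ell-2V$.

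*Error probability.* Let $M^*_i$ be the value that $M_i(w)$ would have if the speaker never stopped, and let $\tau$ be its crossing round. Consider three events.

- $E_1$: some $v\ne w$ crosses. Each $e^{M_i(v)}$ with $v\ne w$ is a martingale of mean $1$. So the expected number of such crossings is at most $2^me^{-H}=1/V$.
- $E_2$: the noise in reverse slot $w$ is at least $\xi$ in some round. This has probability at most $(2V+1)/(3V^2)\le1/V$. It is independent of $E_1$, since different noise variables are involved.
- $E_3$: $M^*$ does not cross by round $2V$. As $M^*_{2V}\sim\mathcal N(\ell+V,2(\ell+V))$, this has probability at most $\ell^{-2}$ for large $\ell$.

Outside $E_2\cup E_3$, the message $w$ crosses. A wrong message is therefore the only one to cross with probability at most $V^{-2}+\ell^{-2}$. Help is requested with probability at most $2/V+\ell^{-2}$.

The help step can fail in four ways. The request may be missed, or the hash may be received incorrectly, each with probability at most $\ell^{-2}$. We may have $M_0(w)<\ell-2V$, with probability at most $e^{-V^2/(4\ell)}\le\ell^{-4}$. Finally, a wrong message may pass both tests. The expected number of wrong messages with $M_0(v)\ge\ell-2V$ is at most $e^{2V}$, so this has probability at most $\ell^{-2}$.

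The total error probability is at most $V^{-2}+O(\ell^{-2})\le1/(\ell L)$.

*The speaker's energy.* By optional stopping, the expected value of $\sum_{i\le\min(\tau,2V)}a_i$ equals $\mathbb E M^*_{\min(\tau,2V)}$. This is at most $H+O(1)$. Indeed, $\mathbb E(M^*_0-H)^+=o(1)$, and the mean overshoot of an $\mathcal N(1,2)$ step above a positive level is bounded.

She transmits beyond round $\tau$ only if she misses the first pulse, which has probability at most $1/L$. She then spends at most $k$ more, unless the listener's test or the second pulse also fails. The test fails with probability at most $e^{-k/4}\le1/\ell$, and the second pulse is missed with probability at most $1/\ell$. In those cases she spends at most $2V$ more. These contributions total $O(1)$ in expectation.

The hash is sent with probability $O(1/V)$, so it also contributes $O(1)$.

*The listener's energy.* The first pulse for $w$ costs

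$$\tfrac12\big(\xi+\sqrt{2\ln L}\big)^2=L+O\big(\sqrt{L\ln L}\big).$$

Every other pulse costs $O(L)$. The second pulse for $w$ is sent only if the first was missed or the test errs, which has probability at most $1/L+1/\ell$. The expected number of pulses for wrong messages and of help requests is $O(1/V)$. Together these contribute $O(1)$.

Since $H=\ell+\frac12L+O(\ln L)$, the total expected energy is at most $\ell+\frac32L+O(\sqrt{L\ln L})$. ∎

## II Proof of Lemma 4

Each party keeps a record of the conversation and computes its next message from that record. A block of turns *succeeds* if the two records of that block agree. If all blocks succeed, both records equal $\pi$.

Put $r_0=1$, $p_0=p$ and $r=\lceil\ln(\ell+2)\rceil$. For $k\ge1$, put

$$r_k=2^{k-1}r,\qquad p_k=4^{-k}(\ell+2)^{-2}.$$

We construct a level-$k$ procedure that simulates $r_k$ turns and fails with probability at most $p_k$, whatever the records were at its start. Level $0$ is the given method for one message. For $k\ge1$, level $k$ has three steps.

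1. Run $r_k/r_{k-1}$ procedures of level $k-1$.
2. Alice sends a hash of her record of the block, with $\lceil\log_2(4/p_k)\rceil$ bits. Bob returns one bit saying whether it matches his own. Each transmission uses pulse-position coding with error probability $p_k/4$.
3. A party who believes that there is a mismatch discards its record of the block and repeats the block in reserved slots. Each message now uses pulse-position coding with error probability $p_k/(4r_k)$. A party who believes that there is no mismatch stays silent and keeps its record.

The block succeeds unless there is a hash collision, an error in one of the two transmissions of step 2, or an error in step 3. These have total probability at most $p_k$.

Step 2 costs energy $O(k+\ln(\ell+2))$. Some party transmits in step 3 with probability at most $(r_k/r_{k-1})p_{k-1}+p_k$, and the cost is then $O(\ell+k+1)$ per turn. The expected energy per turn at any level is therefore at most

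$$
a+\sum_{k\ge1}\left[\frac{O(k+\ln(\ell+2))}{r_k}+\Big(\frac{r_k}{r_{k-1}}\,p_{k-1}+p_k\Big)\,O(\ell+k+1)\right]
=a+O\big(1+rp(\ell+2)\big).
$$

For large $R$, choose $k$ with $\sqrt R\le r_k<2\sqrt R$. Cover the conversation by level-$k$ blocks, adding at most $r_k=o(R)$ dummy turns. There are $O(\sqrt R)$ blocks, and each fails with probability $p_k=O(1/R)$. The error probability thus tends to $0$. ∎
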